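\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{nonorthm}{Theorem~\ref{nonor}}
\newtheorem*{critthm}{Theorem~\ref{criterion}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Faces of the Thurston norm that force perfect fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

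\begin{abstract}
Let $M$ be a closed hyperbolic $3$-manifold. Every fibered face of the Thurston norm ball of $M$ is represented by a pseudo-Anosov flow without perfect fits. We show that this fails for top-dimensional faces in general, with orientable examples of every positive first Betti number. In the examples with $b_1=1$, no pseudo-Anosov flow without perfect fits is almost transverse to any surface. We also construct a closed non-orientable hyperbolic $3$-manifold with $b_1>0$ which carries no such flow at all. The obstruction comes from moving data between sutures along product annuli, which resembles a step in Miller's work on link surgery and the Thurston norm.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On a closed oriented hyperbolic $3$-manifold $M$, the \emph{Thurston norm} $x$ is a norm on $H_2(M;\R)$ with polyhedral unit ball~\cite{thurston}. Some faces of this ball come from dynamics. Given a pseudo-Anosov flow $\varphi$ on $M$, set
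\[C_\varphi=\{\beta\in H_2(M;\R)\mid \langle\beta,\gamma\rangle\ge0\text{ for every closed orbit }\gamma\}.\]
The flow \emph{represents} a face if $C_\varphi$ is the closed cone on that face. Fried~\cite{fried} showed that every fibered face is represented by a suspension flow. Suspension flows have \emph{no perfect fits}, and Mosher~\cite{mosher} showed that every flow without perfect fits represents some (possibly empty) face. This raises the question of whether Fried's theorem extends: is every top-dimensional face represented by a pseudo-Anosov flow without perfect fits? We prove that the answer is no.

\begin{theorem}\label{main}
For every $n\ge1$ there is a closed oriented hyperbolic $3$-manifold $M$ with $b_1(M)=n$, and a nonzero class $\alpha\in H_2(M;\Z)$, so that $\alpha\notin C_\varphi$ for every pseudo-Anosov flow $\varphi$ on $M$ without perfect fits.

In particular, no top-dimensional face whose closed cone contains $\alpha$ is represented by such a flow.
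\end{theorem}

A pseudo-Anosov flow has no perfect fits exactly when no closed orbit is freely homotopic to the reverse of a closed orbit (see~\cite{lmt}). We write $e_\varphi$ for the Euler class of the plane bundle normal to $\varphi$. The remaining terminology is reviewed in Section~\ref{sec:norm}.

\begin{corollary}\label{cor}
Let $M$ and $\alpha$ be as in Theorem~\ref{main}, and let $\varphi$ be a pseudo-Anosov flow on $M$ without perfect fits. Then $|e_\varphi(\alpha)|<x(\alpha)$. If $n=1$, then $\varphi$ is not almost transverse to any closed surface.
\end{corollary}

Mosher conjectured that the Thurston norm can always be computed from finitely many pseudo-Anosov flows, and Gabai and Mosher outlined a construction of a pseudo-Anosov flow almost transverse to a given norm-minimizing surface~\cite{gabaimosher} (see~\cite{fl} for its status). By Corollary~\ref{cor}, neither statement can be strengthened by asking that the flows have no perfect fits.

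Theorem~\ref{main} leaves open the possibility that $M$ carries a flow without perfect fits which does not detect $\alpha$. For one non-orientable manifold we can exclude these flows as well.

\begin{theorem}\label{nonor}
There is a closed non-orientable hyperbolic $3$-manifold $N$ with $b_1(N)>0$ on which every pseudo-Anosov flow has perfect fits.
\end{theorem}

\begin{remark}
Flows without perfect fits are the flows encoded by veering triangulations of the complement of their singular orbits; see~\cite{agoltsang,lmt}. They are also the subject of Calegari and Loukidou's theory of zippers and CaTherine wheels~\cite{zippers,wheels}. Landry~\cite{landry} showed that a veering triangulation of this kind determines a whole face of the norm ball, and Parlak~\cite{parlak} discusses the existence and uniqueness problems for representing a face. Theorem~\ref{main} answers the existence problem for this class of flows.

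Cusped manifolds without veering triangulations are known (see~\cite{ss}), but the absence of such a triangulation does not exclude flows with singular orbits in the interior. We know of no earlier example of a top-dimensional face as in Theorem~\ref{main}.
\end{remark}

Our construction resembles an argument of Miller~\cite{miller}. When a norm-minimizing surface is a cut-and-paste sum, its complementary sutured manifold contains product disks and annuli. Miller uses these to move the holonomy of a taut foliation from all of the sutures to a single product annulus. There the holonomies on the two sides must match. She makes them match by absorbing the difference into a subsurface of positive genus, and her exceptional case is the one in which the available subsurfaces are planar.

In our setting, product annuli produce an obstruction. In Construction~\ref{guts} we describe a genus-$2$ handlebody $G$ whose boundary is divided into two pairs of pants by three oriented sutures. We show that a transverse flow of the kind we consider must run forward along one of these sutures. We then use product annuli to move all six sutures of two copies of $G$ to a single curve, where the two directions disagree.

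\begin{theorem}\label{criterion}
Let $S$ be a closed cooriented incompressible surface in a closed hyperbolic $3$-manifold $M$. Let $G_1$ and $G_2$ be copies of $G$ adapted to $S$ (Definition~\ref{adapted}). Suppose there is an oriented loop $c$ so that all three sutures of $G_1$ are freely homotopic to $c$, and all three sutures of $G_2$ are freely homotopic to $c^{-1}$.

Then for every quasigeodesic flow positively transverse to $S$, some point of $S^2_\infty$ is both the forward endpoint of an orbit and the backward endpoint of an orbit.
\end{theorem}

\begin{remark}
The sutured manifold $G$ plays the role of the guts of $S$, in the sense of Agol and Zhang~\cite{az}. Its asymmetry was suggested by the triangular sutured polytopes of pretzel surfaces in~\cite{fjr}. The idea of working only with the two sets of endpoints of a flow is taken from~\cite{zippers}. For other work on dynamics in guts and on orbits forced by transversality, see~\cite{huang,br}.

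By Agol's theorems~\cite{agolfiber,agolhaken}, the class $\alpha$ lifts to the closure of a fibered cone in some finite cover of $M$. The obstruction must therefore vanish in that cover. Accordingly, our proof uses invariance under all of $\pi_1(G)$, and not just a subgroup of finite index.
\end{remark}

The parity argument behind Theorem~\ref{nonor} is not available in orientable manifolds, and we do not settle the following question.

\begin{question}
Does every closed orientable hyperbolic $3$-manifold with $b_1>0$ carry some pseudo-Anosov flow without perfect fits?
\end{question}

\subsection*{Organization}

\begin{itemize}[label={},leftmargin=*]
\item {\bf Section~\ref{sec:norm}:} We recall what is known about flows and the Thurston norm, and restate Theorem~\ref{criterion} in terms of $C_\varphi$.
\item {\bf Section~\ref{sec:sutured}:} We construct $G$ and the sutured manifolds from which the examples are built.
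\item {\bf Section~\ref{sec:trees}:} We study subtrees in the universal cover of $G$ and prove Theorem~\ref{criterion}.
\item {\bf Section~\ref{sec:proof}:} We prove Theorem~\ref{main} and Corollary~\ref{cor}.
\item {\bf Section~\ref{sec:nonor}:} We prove Theorem~\ref{nonor}.
\end{itemize}

\section{The Thurston norm and pseudo-Anosov flows}\label{sec:norm}

In this section $M$ is closed, oriented and hyperbolic.

\begin{definition}
For an oriented surface $S$, let $\chi^+(S)$ be the sum of $\max\{-\chi,0\}$ over its components. For an integral class $\beta$, the norm $x(\beta)$ is the least value of $\chi^+$ on an embedded representative. A possibly disconnected surface $S$ is \emph{taut} if $\chi^+(S)=x([S])$ and no nonempty union of components of $S$ is nullhomologous.
\end{definition}

We follow~\cite{lmt} for the definitions of pseudo-Anosov flows and perfect fits. Perfect fits are defined in the orbit space of the universal cover, so their absence is preserved by passing to a finite cover and by reversing time.

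A \emph{dynamic blowup} $\varphi^\sharp$ of $\varphi$ is obtained by replacing some singular orbits by invariant complexes of annuli. Collapsing the annuli gives a surjection $M\to M$, homotopic to the identity, which takes oriented orbits of $\varphi^\sharp$ monotonically onto oriented orbits of $\varphi$. A surface is \emph{almost transverse} to $\varphi$ if it is positively transverse to $\varphi$ or to a dynamic blowup of $\varphi$. Such a surface is taut and its class lies in $C_\varphi$.

\begin{theorem}[Mosher~\cite{mosher}; see also~\cite{lmt}]\label{faces}
Let $\varphi$ be a pseudo-Anosov flow on $M$ without perfect fits. Then $|e_\varphi(\beta)|\le x(\beta)$ for all $\beta\in H_2(M;\R)$, and
\[C_\varphi=\{\beta\mid -e_\varphi(\beta)=x(\beta)\}.\]
\end{theorem}

\begin{theorem}[Landry--Minsky--Taylor {\cite[Theorem A]{lmt}}]\label{strong}
Let $\varphi$ be a pseudo-Anosov flow on $M$ without perfect fits. An oriented surface $S$ is almost transverse to $\varphi$ up to isotopy if and only if $S$ is taut and $[S]\in C_\varphi$.
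\end{theorem}

\begin{definition}
A flow $\varphi$ on a closed hyperbolic $3$-manifold is \emph{quasigeodesic} if the orbits of its lift $\wt\varphi$ to $\mathbb{H}^3$ are quasigeodesics with uniform constants. The orbit of $p\in\mathbb{H}^3$ then has forward and backward endpoints $e^\pm(p)\in S^2_\infty$. We write $Z^\pm=e^\pm(\mathbb{H}^3)$. Both sets are invariant under the fundamental group.
\end{definition}

By the Morse lemma, the maps $e^\pm$ are continuous, and
\begin{equation}\label{limit}
p_k\to p,\quad t_k\to\pm\infty\qquad\Longrightarrow\qquad \wt\varphi^{\,t_k}(p_k)\to e^\pm(p).
\end{equation}

\begin{theorem}[Fenley~\cite{fenley}; see also~\cite{zippers}]\label{fenley}
A pseudo-Anosov flow on $M$ without perfect fits is quasigeodesic, and satisfies $Z^+\cap Z^-=\emptyset$.
\end{theorem}

The second assertion is part of Fenley's description of $S^2_\infty$. A forward endpoint is a stable leaf of the orbit space, collapsed together with its ideal points. A backward endpoint is a collapsed unstable leaf. Without perfect fits, a stable and an unstable leaf never share an ideal point.

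We will use Theorem~\ref{criterion} in the following form.

\begin{proposition}\label{notincone}
In the setting of Theorem~\ref{criterion}, assume that $M$ is oriented and $S$ is taut. Then $[S]\notin C_\varphi$ for every pseudo-Anosov flow $\varphi$ on $M$ without perfect fits.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{notincone} from Theorem~\ref{criterion}]
Suppose $[S]\in C_\varphi$. By Theorem~\ref{strong}, after an isotopy $S$ is positively transverse to a flow $\varphi^\sharp$ which is $\varphi$ or a dynamic blowup of $\varphi$. The collapsing map lifts to a map of $\mathbb{H}^3$ moving points a bounded distance. By compactness of $M$, it changes the time parameter on orbits by a uniform quasi-isometry. Hence $\varphi^\sharp$ is quasigeodesic and has the same sets $Z^\pm$ as $\varphi$. These sets are disjoint by Theorem~\ref{fenley} and intersect by Theorem~\ref{criterion}, a contradiction.
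\end{proof}

\section{Sutured manifolds}\label{sec:sutured}

\subsection{Definitions and known results}

For us, a \emph{sutured manifold} is a compact $3$-manifold whose boundary is divided into two subsurfaces $R_-$ and $R_+$ by disjoint curves, the \emph{sutures}. We thicken the sutures to annuli when convenient. An oriented sutured manifold is \emph{taut} if it is irreducible and $R_\pm$ are incompressible and norm-minimizing relative to these annuli. A \emph{product annulus} is a properly embedded annulus with one boundary curve in $R_-$ and the other in $R_+$.

We need two facts due to Gabai~\cite{gabai}, both recalled in~\cite[Section~3]{miller}. First, decomposing along a product annulus does not affect tautness~\cite[Lemma~3.12]{gabai}. Second, if cutting a closed oriented manifold along an oriented surface $S$ yields a taut sutured manifold, then $S$ is norm-minimizing.

\subsection{A sutured handlebody}

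\begin{construction}\label{guts}
Take three squares $D_i$, $i\in\Z/3$. Call the top, right, bottom and left sides of $D_i$ by the names $t_i,r_i,b_i,l_i$, and its corners $tr_i,br_i,bl_i,tl_i$.

A hexagonal prism has two hexagonal \emph{caps} and six lateral faces. We use two prisms $Q_-$ and $Q_+$. In each of them, three alternate lateral faces are identified with $D_1,D_2,D_3$. We call the other three lateral faces \emph{bands}. The identifications are as follows.
\begin{itemize}
\item In $Q_-$, one cap contains all the $t_i$ and the other contains all the $b_i$. The bands join $r_i$ to $l_{i+1}$.
\item In $Q_+$, one cap contains all the $r_i$ and the other contains all the $l_i$. The bands join $t_i$ to $b_{i+1}$.
\end{itemize}
Let $G=Q_-\cup Q_+$, glued along the three squares. The gluing commutes with the rotation $i\mapsto i+1$, so $G$ is an orientable handlebody of genus $2$. Set
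\[R_-=(\text{caps of }Q_-)\cup(\text{bands of }Q_+),\qquad R_+=(\text{caps of }Q_+)\cup(\text{bands of }Q_-).\]
Thus $t_i,b_i\subset R_-$ and $l_i,r_i\subset R_+$.

The sutures consist of the edges along which a cap meets a band. Following these edges, we find three sutures $\sigma_j$, $j\in\Z/3$, which we orient as shown:
\[\sigma_j:\qquad tl_j\xrightarrow{\ Q_-\ }tr_{j-1}\xrightarrow{\ Q_+\ }br_j\xrightarrow{\ Q_-\ }bl_{j+1}\xrightarrow{\ Q_+\ }tl_j.\]
So $\sigma_j$ enters $Q_-$ twice, both times through $D_j$, and leaves $Q_-$ once through each of the other two squares.
\end{construction}

\begin{lemma}\label{pants}
Each of $R_\pm$ is a pair of pants, and has an orientation whose boundary orientation is $\sigma_1\cup\sigma_2\cup\sigma_3$. The inclusions $R_\pm\to G$ are isomorphisms on rational homology. The sutured manifold $G$ is taut.
\end{lemma}

\begin{proof}
Each of $R_\pm$ consists of two hexagons joined by three bands and has three boundary curves. Hence it is a pair of pants.

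The intersection numbers of $\sigma_1,\sigma_2,\sigma_3$ with $(D_1,D_2,D_3)$ are $(2,-1,-1)$, $(-1,2,-1)$ and $(-1,-1,2)$. So the sutures span $H_1(G;\Q)$, and up to scale the only relation among them is $\sigma_1+\sigma_2+\sigma_3=0$. This proves the claims about orientations and homology.

A handlebody is irreducible. The surfaces $R_\pm$ are incompressible, since every essential simple curve in them is parallel to a suture. Finally, consider a surface homologous to $R_\pm$ relative to the suture annuli, and cap off its inessential boundary curves. Some component has an odd number of boundary curves, and hence odd Euler characteristic. It is not a disk, so the surface has $\chi^+\ge1=\chi^+(R_\pm)$.
\end{proof}

The universal cover $\wt G$ is a union of prisms glued along squares. Let $\T$ be the dual trivalent tree, on which $\pi_1(G)$ acts freely. We do not distinguish between prisms and vertices, or between squares and edges. Every edge joins a vertex of type $Q_-$ to a vertex of type $Q_+$. A \emph{lift} of $R_\pm$ means a component of its preimage in $\wt G$, and a \emph{suture line} is a component of the preimage of a suture.

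\begin{lemma}\label{acyl}
\begin{enumerate}[label=(\alph*)]
\item The surfaces $R_\pm$ are $\pi_1$-injective, and two distinct lifts share at most one suture line.
\item A nontrivial $g\in\pi_1(G)$ preserves at most one lift of $R_-$ and at most one lift of $R_+$. If it preserves one of each, then they share a suture line.
\item A nontrivial $g\in\pi_1(G)$ preserves at most one suture line.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a lift. It is tiled by caps and bands, and the dual graph of this tiling maps to $\T$ by a local injection. So the dual graph is a tree, and it embeds as a subtree $\T_X$. In particular $X$ is simply connected and meets each prism in at most one tile. If $g\ne1$ preserves $X$, then the axis of $g$ lies in $\T_X$.

Suppose two distinct lifts $X,X'$ of $R_-$ meet a common square. They meet it in opposite sides $t_i$ and $b_i$. In the adjacent prism of type $Q_+$ they continue along two bands, which lead to different squares. Hence $\T_X\cap\T_{X'}$ contains no line. The same holds for two lifts of $R_+$, using the prism of type $Q_-$.

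Now suppose a lift $X$ of $R_-$ and a lift $X'$ of $R_+$ meet a common square. They share a corner, and hence a suture line $\ell$. In each adjacent prism one of them is a cap and the other is a band. So the only other square of that prism which meets both is the next square along $\ell$. Therefore $\T_X\cap\T_{X'}$ is exactly the line traced by $\ell$.

This proves (a) and (b). Every suture line lies on exactly one lift of $R_-$ and one lift of $R_+$, so (c) follows.
\end{proof}

\begin{definition}\label{adapted}
Let $S$ be a closed cooriented incompressible surface in $M$, and let $M'$ be $M$ cut along $S$. A copy of $G$ in $M'$ is \emph{adapted to $S$} if it is $\pi_1$-injective in $M$, it meets $\partial M'$ exactly in $R_-\cup R_+$, and the coorientation of $S$ points into $G$ along $R_-$ and out of $G$ along $R_+$.
\end{definition}

\subsection{Blocks}

\begin{construction}\label{block}
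Let $S$ be a closed connected surface, not necessarily orientable. Let $P\subset S$ be an oriented pair of pants whose boundary curves $c_1,c_2,c_3$ are essential in $S$. Put $W=\overline{S\setminus P}$.

Glue $W\times I$ to $G$ by identifying $c_i\times I$ with the suture annulus around $\sigma_i$. Do this so that $W\times 0$ meets $R_-$, $W\times1$ meets $R_+$, and $\sigma_i$ is identified with $c_i$ as an oriented curve. Call the result $B^+(P)$. Define $B^-(P)$ in the same way, but with every $\sigma_i$ identified with $c_i^{-1}$.

We call these manifolds \emph{blocks}, and we call $W\times I$ the \emph{window}. By Lemma~\ref{pants}, the \emph{bottom} $R_-\cup(W\times0)$ and the \emph{top} $R_+\cup(W\times1)$ can each be identified with $S$ by a homeomorphism which is the identity on $W$. We fix such identifications. If $S$ is orientable, then so are the blocks.
\end{construction}

\begin{lemma}\label{blocklemma}
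Let $B$ be a block. Then $B$ is irreducible, $\partial B$ is $\pi_1$-injective, and $\pi_1(B)$ contains no $\Z^2$. If a nontrivial $g\in\pi_1(B)$ preserves two boundary planes of $\wt B$, then these planes contain the bottom and the top of a $g$-invariant lift of a component of the window.
\end{lemma}

\begin{proof}
The block is made of irreducible pieces glued along incompressible annuli, so it is irreducible. Let $Y$ be the Bass--Serre tree of this splitting. Every edge of $Y$ joins a $G$-vertex to a window vertex. Each boundary component $X$ of $\wt B$ is tiled by lifts of $R_\pm$ and of $W$, and the dual graph of the tiling maps to $Y$ by a local injection. So $X$ is a plane and spans a subtree $Y_X$. Note that $Y_X$ contains every edge at each of its window vertices.

By Lemma~\ref{acyl}(c), a nontrivial element fixes at most one edge at any $G$-vertex, so it fixes no line in $Y$. A group $\Z^2$ acting on a tree either fixes a vertex or contains a nontrivial element fixing a line. The vertex groups are free, so $\pi_1(B)$ contains no $\Z^2$.

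Let $g\neq1$ preserve planes $X\ne X'$. Suppose first that $Y_X\cap Y_{X'}=\emptyset$. Then $g$ fixes the shortest path from $Y_X$ to $Y_{X'}$. Its first edge is not in $Y_X$, so its first vertex is a $G$-vertex. In that copy of $\wt G$, the element $g$ preserves the lift contained in $X$, and also a suture line not on this lift. It then preserves two lifts of the same sign, contradicting Lemma~\ref{acyl}(b).

So $Y_X\cap Y_{X'}$ is a nonempty $g$-invariant subtree. By Lemma~\ref{acyl}(b) it is not a single $G$-vertex. By Lemma~\ref{acyl}(a) it has at most one edge at each $G$-vertex. It therefore contains exactly one window vertex, which is fixed by $g$.
\end{proof}

\section{Trees of prisms}\label{sec:trees}

In this section we find orbits that are forced by an adapted copy of $G$. We write $\partial\T$ for the Cantor set of ends of $\T$.

\begin{definition}
Removing an edge $D$ from $\T$ leaves two \emph{half-trees}. Each is rooted at its vertex on $D$, and every vertex of a half-tree has two children.

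A \emph{positive tree} in a half-tree $A$ is a subtree which contains the root, both children of each of its $Q_-$ vertices, and exactly one child of each of its $Q_+$ vertices. A \emph{negative tree} is defined by exchanging $Q_-$ and $Q_+$.

A \emph{complete} negative tree through $D$ is the union of $D$ with a negative tree in each of its two half-trees. Complete positive trees are defined in the same way.
\end{definition}

Positive and negative trees are strategies for two players who take turns choosing a child. Part (b) below is the determinacy of closed games~\cite{galestewart}, and we include the short proof.

\begin{lemma}\label{game}
Let $A$ be a half-tree.
\begin{enumerate}[label=(\alph*)]
\item Any positive tree and any negative tree in $A$ have an end in common.
\item Let $K\subset\partial\T$ be closed. If every negative tree in $A$ has an end in $K$, then some positive tree in $A$ has all of its ends in $K$. The same holds with the signs exchanged.
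\end{enumerate}
\end{lemma}

\begin{proof}
For (a), start at the root. At a $Q_-$ vertex move to the child in the negative tree, and at a $Q_+$ vertex move to the child in the positive tree. The resulting ray lies in both trees.

For (b), call a vertex of $A$ \emph{good} if every negative tree in the half-tree of its descendants (rooted at that vertex) has an end in $K$. The root is good. Both children of a good $Q_-$ vertex are good, and at least one child of a good $Q_+$ vertex is good. So there is a positive tree consisting of good vertices. Every neighborhood of an end of this tree contains all ends below some good vertex, and therefore meets $K$. Since $K$ is closed, the end lies in $K$.
\end{proof}

\begin{construction}[The sheet of a complete tree]\label{sheet}
Let $\mathcal N$ be a complete negative tree. Its $Q_-$ vertices have valence two and its $Q_+$ vertices have valence three. We place one disk in each prism of $\mathcal N$.
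\begin{itemize}
\item In a prism of type $Q_-$, viewed as $(\text{hexagon})\times I$, take $(\text{arc})\times I$, where the arc joins the midpoints of the two sides corresponding to edges of $\mathcal N$.
\item In a prism of type $Q_+$, take the hexagon halfway between the caps.
\end{itemize}
Each disk meets each adjacent square of $\mathcal N$ in the segment joining the midpoints of $t_i$ and $b_i$. So the disks fit together to form a properly embedded surface $V(\mathcal N)\subset\wt G$. Its boundary lies in the preimage of $R_-$, and it is disjoint from the preimages of $R_+$ and of the suture annuli.

Symmetrically, a complete positive tree gives a sheet whose boundary lies in the preimage of $R_+$.
\end{construction}

For the rest of this section, let $G$ be adapted to a surface $S$ in a closed hyperbolic $3$-manifold $M$. Let $\varphi$ be a quasigeodesic flow positively transverse to $S$. Fix a lift $\wt G\subset\mathbb{H}^3$.

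The group $\pi_1(G)$ is finitely generated and free, so it is not a virtual fiber of $M$. By tameness~\cite{agoltame,cg} and Canary's covering theorem~\cite{canary}, it is quasiconvex. Hence the inclusion of $\wt G$ extends continuously to an equivariant embedding of $\partial\T$ in $S^2_\infty$. We regard $\partial\T$ as a subset of $S^2_\infty$.

\begin{lemma}\label{meet}
For each square $D$ of $\wt G$ there are compact sets $K^\pm\subset Z^\pm\cap\partial\T$ so that every complete negative tree through $D$ has an end in $K^+$, and every complete positive tree through $D$ has an end in $K^-$.
\end{lemma}

\begin{proof}
We construct $K^+$. The set $K^-$ is obtained by exchanging signs and reversing time.

The lifts of $S$ are disjoint separating planes in $\mathbb{H}^3$. Let $\wt B$ be the closed complementary region containing $\wt G$. Call a boundary plane of $\wt B$ a \emph{bottom} or \emph{top} plane according to whether its coorientation points into or out of $\wt B$. Let $U$ be the union of $\wt B$ and the closed half-spaces beyond its top planes. Then $U$ is a simply connected manifold bounded by the bottom planes. By transversality, $U$ is forward invariant under $\wt\varphi$, and so is each of these half-spaces.

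Let $a\subset D$ be the segment joining the midpoints of the left and right sides. Its endpoints lie on top planes. Set $K^+=e^+(a)\cap\partial\T$, which is compact.

Let $\mathcal N$ be a complete negative tree through $D$. The sheet $V=V(\mathcal N)$ is properly embedded in $U$ and misses the half-spaces beyond the top planes. The arc $a$ crosses $V$ exactly once. The flow gives a homotopy of $a$ in the interior of $U$, during which the endpoints stay in those half-spaces. The mod~$2$ intersection number with $V$ is thus unchanged, and $\wt\varphi^{\,k}(a)$ meets $V$ for every $k\in\mathbb{N}$.

Choose $p_k\in a$ with $\wt\varphi^{\,k}(p_k)\in V$, and pass to a subsequence so that $p_k\to p\in a$. By~\eqref{limit}, the points $\wt\varphi^{\,k}(p_k)$ converge to $e^+(p)$. They lie in prisms of $\mathcal N$, so $e^+(p)$ is an end of $\mathcal N$. This end lies in $K^+$.
\end{proof}

\begin{proposition}\label{forced}
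Assume $Z^+\cap Z^-=\emptyset$. Then for some $j\in\Z/3$, each lift of $\sigma_j$ to $\wt G$ has its forward endpoint in $Z^+$ and its backward endpoint in $Z^-$.
\end{proposition}

\begin{proof}
Call a half-tree \emph{future} if it contains a positive tree with all ends in $Z^+$. Call it \emph{past} if it contains a negative tree with all ends in $Z^-$. By Lemma~\ref{game}(a), no half-tree is both future and past.

Fix an edge $D$, and let $K^\pm$ be as in Lemma~\ref{meet}. The two half-trees at $D$ cannot both contain a negative tree with no end in $K^+$. So by Lemma~\ref{game}(b), at least one of them is future. In the same way, at least one of them is past. Hence one is future and the other is past. Direct $D$ toward its future half-tree. Since $Z^\pm$ are invariant, this orientation of $\T$ is invariant under $\pi_1(G)$.

Let $v$ be a $Q_-$ vertex and let $D$ be an edge at $v$. By the definition of a positive tree, the half-tree at $D$ containing $v$ is future if and only if the two half-trees rooted at the children of $v$ are both future. That is, $D$ points into $v$ if and only if the other two edges point out of $v$. It follows that $v$ has exactly one incoming edge.

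By invariance, there is a $j$ so that all lifts of $D_j$ point from $Q_+$ to $Q_-$, while all lifts of $D_{j-1}$ and $D_{j+1}$ point from $Q_-$ to $Q_+$. Thus a $Q_-$ vertex has two outgoing edges, and a $Q_+$ vertex has one.

Let $A$ be a future half-tree, and choose a positive tree in $A$ with all ends in $Z^+$. The half-tree rooted at any vertex of this positive tree is again future. So every edge of the positive tree is directed away from the root. Comparing numbers of children with numbers of outgoing edges, we see that the positive tree contains every directed ray starting at the root of $A$. Therefore every directed ray in $\T$ ends in $Z^+$. Symmetrically, every ray which runs against the orientation ends in $Z^-$.

By Construction~\ref{guts}, the suture $\sigma_j$ enters $Q_-$ only through $D_j$, and leaves $Q_-$ only through $D_{j\pm1}$. Its lifts therefore trace directed lines in $\T$.
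\end{proof}

\begin{critthm}
Let $S$ be a closed cooriented incompressible surface in a closed hyperbolic $3$-manifold $M$. Let $G_1$ and $G_2$ be copies of $G$ adapted to $S$, whose sutures are all freely homotopic to $c$ and to $c^{-1}$ respectively. Then $Z^+\cap Z^-\ne\emptyset$ for every quasigeodesic flow positively transverse to $S$.
\end{critthm}

\begin{proof}
Suppose $Z^+\cap Z^-=\emptyset$. Let $\xi$ be the forward endpoint of a lift of $c$, and recall that $Z^\pm$ are $\pi_1(M)$-invariant. Proposition~\ref{forced} applied to $G_1$ gives $\xi\in Z^+$. But $\xi$ is also the backward endpoint of a lift of $c^{-1}$, so Proposition~\ref{forced} applied to $G_2$ gives $\xi\in Z^-$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{mainthm}
For every $n\ge1$ there is a closed oriented hyperbolic $3$-manifold $M$ with $b_1(M)=n$, and a nonzero class $\alpha\in H_2(M;\Z)$, so that $\alpha\notin C_\varphi$ for every pseudo-Anosov flow $\varphi$ on $M$ without perfect fits.
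\end{mainthm}

\subsection{Joining the sutures by product annuli}

We call two essential closed curves in a surface \emph{commensurable} if they have freely homotopic nontrivial powers.

\begin{construction}\label{stack}
Let $S$ be a closed connected surface with $\chi(S)<0$. Let $P,P'\subset S$ be oriented pairs of pants with essential boundary curves, and write $\partial P=c_1\cup c_2\cup c_3$. Let $\rho$ be a homeomorphism of $S$. We require the following.
\begin{enumerate}[label=(\roman*)]
\item $\rho(c_i)=c_{i+1}$ as oriented curves, and no two of the $c_i$ are commensurable.
\item The curves $c_1$ and $c_2$ are also boundary components of $P'$, ignoring orientations.
\item Every essential closed curve that can be homotoped off $P$, and also off $P'$, is commensurable with $c_1$ or $c_2$.
\end{enumerate}
Set $B_1=B^+(P)$, $B_2=B^-(P)$ and $B_3=B^+(P')$. Glue the top of $B_1$ to the bottom of $B_2$, and the top of $B_2$ to the bottom of $B_3$, by the identity of $S$. Glue the top of $B_3$ to the bottom of $B_1$ by $\rho$. Call the resulting closed manifold $M$.

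Let $S_i$ be the bottom of $B_i$, cooriented into $B_i$, and let $\Sigma=S_1\cup S_2\cup S_3$. Let $G_i$ be the copy of $G$ in $B_i$.
\end{construction}

The first two blocks will force opposite directions. The third block prevents the chain of product annuli from closing up to a torus.

\begin{proposition}\label{hyperbolic}
The manifold $M$ of Construction~\ref{stack} is hyperbolic. The surface $\Sigma$ and the submanifolds $G_1,G_2$ satisfy the hypotheses of Theorem~\ref{criterion}.
\end{proposition}

\begin{proof}
By Lemma~\ref{blocklemma}, $\Sigma$ is incompressible and $M$ is irreducible. The $G_i$ are vertex spaces of an iterated splitting along incompressible surfaces, so they are $\pi_1$-injective and adapted to $\Sigma$. The same splitting shows that $\pi_1(M)$ is torsion-free, so $M$ contains no two-sided projective plane.

By (ii), each of the three blocks contains the product annuli $c_1\times I$ and $c_2\times I$. Stacking these annuli and applying (i), we see that the oriented curves $c_1,c_2,c_3\subset S_1$ are freely homotopic in $M$. Let $c=c_1$. The sutures of $G_1$ are then homotopic to $c$. The annuli $c_i\times I\subset B_1$ carry all three curves to $S_2$, so the sutures of $G_2$ are homotopic to $c^{-1}$.

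By Thurston's hyperbolization theorem for Haken manifolds~\cite{thurstonhyp}, it remains to show that $\pi_1(M)$ contains no $\Z^2$. Such a subgroup would act on the tree dual to the lifts of $\Sigma$, and by Lemma~\ref{blocklemma} it would fix no vertex. So some $g\ne1$ would fix a line in this tree. That is, $g$ would preserve each plane in a bi-infinite sequence of consecutive lifts of $\Sigma$.

In each of these planes, $g$ determines an essential closed curve in $S$. By Lemma~\ref{blocklemma}, two consecutive curves are the bottom and top copies of one curve in the window of the block between them. We obtain an essential curve $\gamma$ so that every $\rho^k(\gamma)$, $k\ge0$, can be homotoped off $P$ and off $P'$. By (iii), each $\rho^k(\gamma)$ is commensurable with $c_1$ or $c_2$. But then one of $\rho(\gamma)$ and $\rho^2(\gamma)$ is also commensurable with $c_3$, contradicting (i).
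\end{proof}

\subsection{Orientable examples}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be an oriented surface of genus $n+2$. Let $P\subset S$ be a pair of pants whose complement $W$ is connected, so that $W$ has genus $n$. Put $H=H_1(S;\Q)$, let $L\subset H$ be the plane spanned by the $c_i$, and let $L^\perp$ be its annihilator under the intersection form. Then $L^\perp$ is the image of $H_1(W;\Q)$, and $L^\perp/L$ is the homology of the closed genus-$n$ surface obtained by capping off $W$.

There is an integral symplectic matrix of size $2n$ whose fixed subspace has dimension $n-1$. For instance, take a block sum of $n-1$ shears and one hyperbolic element of $SL_2(\Z)$. Choose an orientation-preserving homeomorphism $\rho$ which preserves $P$, satisfies $\rho(c_i)=c_{i+1}$, and acts on $L^\perp/L$ by this matrix.

The surface $S$ cut along $c_1\cup c_2$ is connected, and $c_3$ is an essential nonperipheral curve in it. Let $h$ be a power of a pseudo-Anosov homeomorphism of this cut surface, fixing its boundary, so that $c_3$ and $h(c_3)$ fill it. Set $P'=h(P)$. Conditions (i) and (ii) hold. A closed geodesic which can be homotoped off $P$ and off $P'$ crosses none of the geodesics $c_1,c_2,c_3,h(c_3)$, so it covers $c_1$ or $c_2$. This is condition (iii).

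Construction~\ref{stack} now gives a closed oriented manifold $M$, which is hyperbolic by Proposition~\ref{hyperbolic}. The surfaces $S_1,S_2,S_3$ all represent the same nonzero class $\alpha$.

\smallskip
{\bf The surface $\Sigma$ is taut.} Decomposing the three blocks along the product annuli which bound their windows gives three copies of $G$ and three product sutured manifolds. These are taut by Lemma~\ref{pants}. So $\Sigma$ is norm-minimizing, and no union of its components is nullhomologous.

By Proposition~\ref{notincone}, we conclude that $3\alpha=[\Sigma]$ lies in no cone $C_\varphi$ with $\varphi$ free of perfect fits. The same is then true of $\alpha$.

\smallskip
{\bf The Betti number.} By Lemma~\ref{pants} and excision, the inclusions of the bottom and the top of a block are isomorphisms on rational homology. So each block induces an automorphism of $H$. This automorphism is the identity on $L^\perp$, which is the image of the homology of the window. It is also the identity on $H/L^\perp$, since the annuli $c_1\times I$ and $c_2\times I$ show that it preserves intersection numbers with $c_1$ and $c_2$.

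Let $A$ be the composition of these three automorphisms with $\rho_*$. By the Mayer--Vietoris sequence, $b_1(M)=1+\dim\ker(A-1)$. The map $A$ preserves the filtration $L\subset L^\perp\subset H$, and agrees with $\rho_*$ on each of $L$, $L^\perp/L$ and $H/L^\perp$. On $L$ and on its dual $H/L^\perp$, the eigenvalues of $\rho_*$ are the primitive cube roots of unity. Hence $\ker(A-1)$ is isomorphic to the fixed subspace of $\rho_*$ on $L^\perp/L$. Thus $b_1(M)=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Applying Theorem~\ref{main} to $\varphi$ and to its time reversal shows that neither $\alpha$ nor $-\alpha$ lies in $C_\varphi$. By Theorem~\ref{faces}, $|e_\varphi(\alpha)|<x(\alpha)$. If $n=1$, then $C_\varphi=\{0\}$. A nonempty almost transverse surface would be taut, and so would represent a nonzero class in $C_\varphi$.
\end{proof}

\section{A non-orientable manifold}\label{sec:nonor}

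We now apply Construction~\ref{stack} to a closed surface of Euler characteristic $-1$. On such a surface, parity forces the Euler class of every flow to be extremal.

\begin{nonorthm}
There is a closed non-orientable hyperbolic $3$-manifold $N$ with $b_1(N)>0$ on which every pseudo-Anosov flow has perfect fits.
\end{nonorthm}

\begin{proof}
Let $S$ be the real blowup of the torus $\R^2/\Z^2$ at the origin. It is non-orientable, with $\chi(S)=-1$ and $H_1(S;\Q)=\Q^2$. The closed geodesics through the origin in the directions
\[(1,0),\qquad(0,1),\qquad(-1,-1),\qquad(1,-1)\]
lift to oriented one-sided simple curves $m_1,m_2,m_3,m'$ in $S$. The curves $m_1,m_2,m_3$ are pairwise disjoint, and so are $m_1,m_2,m'$.

Let $\rho$ be induced by the linear map of order three which permutes the first three directions cyclically. Choose disjoint M\"obius neighborhoods of $m_1,m_2,m_3$ which are permuted by $\rho$. Their complement $P$ is connected, with three boundary curves and $\chi(P)=-1$, so it is a pair of pants. Orient its boundary curves so that $c_i$ is homotopic to $m_i^2$. Up to scale, the only relation among the $c_i$ in $H_1(S;\Q)$ is $c_1+c_2+c_3=0$, so these are the boundary orientations for an orientation of $P$.

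Let $P'$ be the complement of the same neighborhoods of $m_1$ and $m_2$ and a disjoint M\"obius neighborhood of $m'$. A curve which can be homotoped off $P$ is a power of $m_1$, $m_2$ or $m_3$. A curve which can be homotoped off $P'$ is a power of $m_1$, $m_2$ or $m'$. The classes of the four curves in $H_1(S;\Q)$ are pairwise linearly independent. So conditions (i)--(iii) hold.

Let $N$ be the manifold given by Construction~\ref{stack}. It is hyperbolic by Proposition~\ref{hyperbolic}. It contains the two-sided nonseparating non-orientable surface $S_1$, so $N$ is non-orientable and $b_1(N)>0$.

Let $\wh N$ be the orientation double cover. The preimage $\wh S_i$ of each $S_i$ is a connected surface of genus $2$, and these three surfaces represent the same nonzero class $\alpha$. Since $\wh N$ is hyperbolic, $x(\alpha)=2$. Hence their union $\wh\Sigma$ is taut.

The handlebodies $G_1$ and $G_2$ are orientable, so they lift to copies of $G$ adapted to $\wh\Sigma$. The element $c=m_1^2$ commutes with the orientation-reversing element $m_1$. So all lifts to $\wh N$ of loops freely homotopic to $c$ are freely homotopic to one another. Thus Proposition~\ref{notincone} applies to $\wh\Sigma\subset\wh N$.

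Suppose $\varphi$ is a pseudo-Anosov flow on $N$ without perfect fits. Let $\nu$ be its normal plane bundle, so that $TN\cong\nu\oplus\R$. Since $S_1$ is two-sided, we also have $TN|_{S_1}\cong TS_1\oplus\R$. Therefore $\nu|_{S_1}$ and $TS_1$ have the same Stiefel--Whitney classes. Equality of the classes $w_1$ means that $\nu|_{S_1}$ has an integral (twisted) Euler number $k$. Equality of the classes $w_2$ gives
\[k\equiv\chi(S_1)\equiv1\pmod 2.\]

The lift $\wh\varphi$ of $\varphi$ to $\wh N$ has no perfect fits, and $e_{\wh\varphi}(\alpha)=\pm2k$. By Theorem~\ref{faces}, $|2k|\le x(\alpha)=2$. As $k$ is odd, equality holds. After reversing time if necessary, we have $-e_{\wh\varphi}(\alpha)=x(\alpha)$. Then $[\wh\Sigma]=3\alpha\in C_{\wh\varphi}$ by Theorem~\ref{faces}, which contradicts Proposition~\ref{notincone}.
\end{proof}

\end{document}
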